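\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\mn}{\mathcal M_n}
\newcommand{\mnp}{\mathcal M_{n+1}}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\id}{id}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arxiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Families of smooth tropical curves over arbitrary bases}
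\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a morphism of polyhedral spaces whose set-theoretic fibres are smooth rational tropical curves with $n\geq3$ leaves, marked by local sections, is uniquely isomorphic to a pull-back of the forgetful map $\mnp\to\mn$. The base is arbitrary, and no flatness, lattice, balancing or exactness condition is imposed. In every positive genus the analogous statement is false. There we describe all families locally on the base, determine which sections restore the statement, and prove that it holds for all balanced families exactly when the base is div-faithful.
\end{abstract}
\maketitle

\section{Introduction}

The space $\mn$ of $n$-marked rational tropical curves was constructed as a tropical fan in \cite{SS,Mik,GKM}. The first proof that it also classifies families is due to Fran\c{c}ois and Hampe \cite[theorem 5.6]{FH}. Their families are morphisms of tropical varieties $T\to B$ with smooth rational fibres and a marking by local sections. They assume that $B$ is smooth, that the morphism is locally surjective, and that it satisfies a lattice condition. They show that such families correspond to morphisms $B\to\mn$, once families with isomorphic fibres are identified. Families identified in this way are proved to be isomorphic if one of the total spaces is smooth \cite[theorem 6.2]{FH}, and it is left open whether the lattice condition is needed \cite[remark 4.3]{FH}.

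Moduli stacks in all genera were later constructed over cone complexes in \cite{CCUW}, and over spaces with affine structure by Cavalieri, Gross and Markwig \cite{CGM}. The latter work is the closest to ours. It proves representability over arbitrary bases in genus zero, and gives an atlas and a universal family for curves without vertices of positive genus \cite[theorems D and E]{CGM}. However, two strong requirements are part of its definition of a family (see \cite[definition 3.10]{CGM}, in the form recalled in \cite[section 2.1]{CG}). As a piecewise linear map, the family must already be locally a pull-back of the forgetful map. In addition, its sequence of cotangent sheaves must be exact. In this paper we start from the fibres alone. The first requirement then becomes a theorem in genus zero, as does the second, and in positive genus we determine when they fail.

Notation is fixed in section \ref{sec_prelim}. In section \ref{sec_local} we consider morphisms of polyhedral spaces whose set-theoretic fibres are smooth curves of genus $g$ with $n$ leaves, where $2g-2+n>0$. We prove that such a morphism is locally a continuously moving tropical line (proposition \ref{local}). This resembles the classical fact that a projective family with constant Hilbert polynomial over a reduced base is flat. In section \ref{sec_gluing} we glue the local models. This describes all families, in every genus, locally on any base (theorem \ref{classification}), and identifies those which are induced by the universal family (theorem \ref{universal}).

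Section \ref{sec_main} contains the main theorem \ref{maintheorem}: \emph{over any polyhedral space $B$, every morphism $T\to B$ whose fibres are smooth rational curves with $n$ leaves, marked by local sections, is uniquely isomorphic to $B\times_{\mn}\mnp$ for a unique morphism $B\to\mn$.} Neither $B$ nor $T$ has to be smooth, balanced or of pure dimension, and the morphism is not assumed to be open or proper.

In the last section we determine how far this extends. In every positive genus it fails over every base of positive dimension. It is restored by sections through a set of edges if and only if that set meets every cycle and every path between two leaves (theorem \ref{sections}). For balanced families over a tropical variety $B$ it holds, in every genus and without any sections, if and only if all germs of rational functions on $B$ with zero divisor are affine (theorem \ref{faithful}). This also answers the question about the lattice condition (corollary \ref{smoothbase}).

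As in \cite{FH}, our spaces have no points at infinity and our curves have no vertices of positive genus. We make no claim about the nodal and vertex-weighted curves which \cite{CGM} also admits.

\section{Preliminaries and notations}\label{sec_prelim}

We collect here what we need about polyhedral spaces, smooth curves and tropical lines.

\subsection{Polyhedral spaces:}
Polyhedra are defined by inequalities with integer linear part and real constant term. A function on an open subset of a finite union of polyhedra in $\R^N$ is \emph{affine} if it is locally the restriction of an integer linear form plus a real constant. A \emph{polyhedral space} is a Hausdorff space with a sheaf of functions that is locally isomorphic to such a set with its affine functions. A \emph{morphism} is a continuous map that pulls affine functions back to affine functions, and \emph{sections} are understood to be morphisms. Fibres and fibre products are the set-theoretic ones, with the induced structure.

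Near a point $x$, a polyhedral space $X$ is isomorphic to a neighbourhood of $0$ in a finite union of rational cones $\Star_X(x)$. A morphism is locally given by an integer linear map between stars. For a cell $\tau$ we write $V_\tau$ for the linear space parallel to $\tau$ and $\Lambda_\tau$ for its lattice. A \emph{tropical variety} is a polyhedral space of pure dimension with positive integer weights that satisfy the balancing condition. Weights play no role before section \ref{sec_twist}.

For a point $b$ of a polyhedral space $B$ let $A_b$ be the group of germs of affine functions at $b$. Let $P_b\supseteq A_b$ be the group of germs of continuous functions that are affine linear with \emph{rational} slopes on each of finitely many polyhedra covering a neighbourhood of $b$. A subgroup of $P_b$ is \emph{admissible} if it has the form $K=A_b+\Z a_1+\dots+\Z a_q$. For a small open neighbourhood $U$ of $b$ we then write $U_K\subseteq U\times\R^q$ for the graph of $(a_1,\dots,a_q)$. Thus $U_K$ is $U$ with the $a_i$ declared to be affine. Its germ at $b$ depends only on $K$, and its group of affine germs at $b$ is $K$.

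\subsection{Smooth curves:}
For $k\geq2$ let $W_k=\R^k/\R(1,\dots,1)$, with the lattice generated by the standard vectors $e_1,\dots,e_k$. We put $e_I=\sum_{i\in I}e_i$ and $L_k=\bigcup_i\R_{\geq0}e_i$. A union of $k$ rays in $\R^N$ is isomorphic to $L_k$ if and only if the primitive generators add up to zero and $k-1$ of them extend to a basis of $\Z^N$.

A \emph{smooth curve of type $(g,n)$} is a polyhedral space that is locally isomorphic to spaces $L_k$ and that, with the lattice length, is a connected finite metric graph with first Betti number $g$ and $n$ non-compact ends, all of infinite length. We always assume $2g-2+n>0$, and call the curve rational if $g=0$. Its \emph{vertices} are the points of valence at least $3$. Its \emph{edges} are the components of the complement of the vertices, and the $n$ unbounded edges are its \emph{leaves}. As for any connected graph,
\begin{equation}\label{euler}
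\sum_{p}(\val(p)-2)=2g-2+n.
\end{equation}
A \emph{circuit} is an embedded circle, or an embedded path that starts and ends with a leaf.

\subsection{Moduli spaces and lines:}
For $k\geq3$ the fan $\M_k$ is embedded by the distances $d_{ij}$ between the leaves \cite[section 3]{GKM}. For distinct $i,j,l,m$, Mikhalkin's \emph{double ratio} \cite{Mik}
\[\xi_{ij,lm}=\tfrac12(d_{im}+d_{jl}-d_{il}-d_{jm})\]
is the signed length of the intersection of the paths from $j$ to $i$ and from $m$ to $l$. The integer linear forms on the ambient space of $\M_k$ are exactly the integer combinations of double ratios. To see this, use the lattice coordinates $a_{ij}=\frac12(d_{ij}-d_{ik}-d_{jk})$ of \cite[section 2.3]{FH}, which are defined up to a common constant. Every double ratio is an integer form in them, and the integer forms are generated by the double ratios $a_{ij}-a_{il}$.

A smooth rational curve with leaves labelled by $1,\dots,k$ has a morphism to $W_k$ with derivative $e_i$ on the $i$-th leaf. By balancing, its derivative on an oriented edge must be $e_I$, where $I$ is the set of leaves lying ahead. So it is unique up to translation. The function $x_j-x_l$ grows with unit speed along the path from leaf $l$ to leaf $j$ and is constant on each branch off this path. It follows that the morphism is an isomorphism onto its image $\Gamma$. Such an image is called a \emph{line} (cf.\ \cite{SS}). The only line in $W_2\cong\R$ is $W_2$ itself. For distinct $i,j,l$ we put
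\[c^i_{jl}(\Gamma):=\text{the constant value of $x_j-x_l$ on the $i$-th leaf of }\Gamma .\]
We call $\Gamma$ \emph{normalised} if $c^2_{13}=0$ and $c^1_{j2}=0$ for all $j\geq3$.

\begin{lemma}\label{lines}
Let $\Gamma$ be a line in $W_k$ with $k\geq3$.
\begin{enumerate}
\item For each vertex $p$ and $j\neq l$ there is an $i$ with $(x_j-x_l)(p)=c^i_{jl}$.
\item We have $c^i_{jl}+c^j_{li}+c^l_{ij}=0$ and $c^i_{lm}-c^j_{lm}=\xi_{ij,lm}$.
\item Exactly one translate of $\Gamma$ is normalised, and the translation vector is an integer linear function of the $c^i_{jl}$.
\item On normalised lines each $c^i_{jl}$ is a fixed integer combination of double ratios.
\end{enumerate}
In particular, a line is determined by the numbers $c^i_{jl}$.
\end{lemma}
\begin{proof}
For (1) choose $i$ in a branch at $p$ that contains neither $j$ nor $l$. The first equation in (2) is obtained by evaluating at the vertex where the paths between $i,j,l$ meet. The second is the description of $\xi_{ij,lm}$ as a signed length. The pairs $\{1,3\}$ and $\{j,2\}$, $j\geq3$, form a spanning tree of the complete graph. Hence $x_1-x_3$ and the $x_j-x_2$ are lattice coordinates on $W_k$, which gives (3). Modulo integer combinations of double ratios, (2) says that $c^i_{jl}$ does not depend on $i$ and defines a $1$-cocycle on the simplex with vertices $1,\dots,k$. On normalised lines this cocycle vanishes on a spanning tree, so it is zero. This proves (4).
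\end{proof}

For each index $i$ we fix some $i^*\neq i$ and put $y_i=x_i-x_{i^*}$. This is an arc length parameter on the $i$-th leaf of any line, and it does not increase outwards along the other leaves. For $p\in\M_k$ let $\Gamma(p)$ be the corresponding normalised line.

\begin{lemma}\label{universalline}
The forgetful map $\ft:\M_{k+1}\to\M_k$ is isomorphic to the projection
\[\mathcal L_k:=\{(p,x)\in\M_k\times W_k: x\in\Gamma(p)\}\to\M_k .\]
Locally on $\M_k$ it has, for each $i$, a section with values in the $i$-th leaves.
\end{lemma}
\begin{proof}
Attaching a leaf $0$ at $x$ defines a bijection $\mathcal L_k\to\M_{k+1}$ over $\M_k$. Up to sign, the new double ratios are $\xi_{0i,jl}=x_j-x_l-c^i_{jl}(\Gamma(p))$. By lemma \ref{lines}(4) the bijection and its inverse are therefore restrictions of integer linear maps. For $R>0$, the equations $y_i=R$ and $x_j-x_{i^*}=c^i_{ji^*}(\Gamma(p))$, $j\neq i,i^*$, define a morphism $\M_k\to W_k$. By lemma \ref{lines}(1) its value lies on the $i$-th leaf of $\Gamma(p)$ wherever all the numbers $c(\Gamma(p))$ have absolute value less than $R$.
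\end{proof}

\section{Families of curves and their local structure}\label{sec_local}

We now define families and find a normal form for them near each point of the total space.

\begin{definition}[Family of curves]\label{family}
A \emph{family of type $(g,n)$} is a morphism of polyhedral spaces $\pi:T\to B$ such that
\begin{enumerate}
\item every fibre $T_b=\pi^{-1}(b)$ is a smooth curve of type $(g,n)$, and
\item every point of $B$ has a neighbourhood contained in the image of a compact set.
\end{enumerate}
As in \cite[definition 4.1]{FH}, a \emph{marking} consists of an open cover of $B$ and, over each of its members, sections $s_1,\dots,s_n$ whose values lie on the $n$ different leaves of each fibre. On overlaps they must label the leaves in the same way. Isomorphisms of marked families are isomorphisms over $B$ that preserve these labels.
\end{definition}

\begin{remark}\label{conditiontwo}
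Condition (2) is automatic if $\pi$ is open, or proper, or has continuous local right inverses. In particular it follows from a marking if $n\geq1$. It serves to exclude maps like $(\{0\}\sqcup\R_{>0})\times L_3\to\R_{\geq0}$. The constancy of the type in (1) is a real condition. The closed cone over a smooth plane conic maps to $\R_{\geq0}$ with smooth rational set-theoretic fibres, but their number of leaves drops from $6$ to $3$ at the origin.
\end{remark}

\begin{definition}[Moving line]
A \emph{moving line} at $b\in B$ is a collection $\Gamma=(\Gamma_u)_{u\in U}$ of lines in $W_k$, indexed by a neighbourhood $U$ of $b$, such that $\Gamma_b=L_k$ and the functions $c^i_{jl}:u\mapsto c^i_{jl}(\Gamma_u)$ belong to $P_b$. For an admissible group $K$ we put
\[T(\Gamma,K):=\{(u,x)\in U_K\times W_k: x\in\Gamma_u\},\qquad K^i:=K+\sum_{j,l}\Z\, c^i_{jl}.\]
\end{definition}

For $k=2$ we have $T(\Gamma,K)=U_K\times\R$. For $k\geq3$ and small $U$, lemma \ref{lines} shows that $T(\Gamma,K)$ is the preimage of $\mathcal L_k$ under a continuous piecewise linear map with rational slopes. So it is a polyhedral space. By lemma \ref{lines}(1) the vertices of $\Gamma_u$ tend to $0$ as $u\to b$. Given $\delta>0$, we can thus shrink $U$ until they all satisfy $|y_i|<\delta$ for all $i$. The points with $y_i>\delta$ then lie on the $i$-th leaves, where the remaining coordinates $x_j-x_{i^*}$ are equal to $c^i_{ji^*}(u)$. Hence $(u,y_i)$ is an isomorphism
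\begin{equation}\label{strip}
T(\Gamma,K)\cap\{y_i>\delta\}\ \cong\ U_{K^i}\times(\delta,\infty).
\end{equation}

For a family $\pi:T\to B$ and $t\in T_b$ we define
\[K_t:=\{a\in P_b: a\circ\pi\text{ is affine near }t\}.\]
If $t$ has valence $k$ in $T_b$, a \emph{fibre coordinate} at $t$ is a germ of a morphism $x:(T,t)\to(W_k,0)$ that restricts to an isomorphism $(T_b,t)\to(L_k,0)$. Fibre coordinates exist, because affine functions on $T_b$ are locally restrictions of affine functions on $T$.

\begin{proposition}\label{local}
Let $\pi:T\to B$ be a family and let $x$ be a fibre coordinate at $t\in T_b$. Then $K_t$ is admissible, and there is a moving line $\Gamma$ at $b$ such that $(\pi,x)$ is an isomorphism from a neighbourhood of $t$ onto a neighbourhood of $(b,0)$ in $T(\Gamma,K_t)$. In particular, $\pi$ is open and induces surjections between stars.
\end{proposition}

The proof rests on a lemma about nearby fibres. We identify $B$ near $b$ with $\Sigma=\Star_B(b)$ near $0$. For $t\in T_b$ let $\lambda:\Star_T(t)\to\Sigma$ be the linear part of $\pi$, where $\Star_T(t)\subseteq\R^N$ is a finite union of cones $\sigma$. For $w\in\Sigma$ put
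\[F_t(w):=\Star_T(t)\cap\lambda^{-1}(w).\]
Thus $F_t(0)\cong L_k$. We denote the primitive generators of its rays by $r_1,\dots,r_k$.

\begin{lemma}\label{nearby}
For all $t\in T_b$ and $w\in\Sigma$, the set $F_t(w)$ is a tree which is smooth at every point. It has exactly $k$ ends, and their directions are $r_1,\dots,r_k$.
\end{lemma}
\begin{proof}
We have $\epsilon F_t(w)=F_t(\epsilon w)$ for $\epsilon>0$. So every bounded open part of $F_t(w)$ becomes an open part of the fibre $T_{\epsilon w}$ after rescaling by a small $\epsilon$. Hence $F_t(w)$ is a closed finite graph in $\R^N$, possibly empty or disconnected, which is smooth at each point. In particular it is balanced with all weights $1$.

The recession cone of a non-empty polyhedron $\sigma\cap\lambda^{-1}(w)$ is $\sigma\cap\lambda^{-1}(0)$. So each end of $F_t(w)$ has one of the directions $r_i$. Let $G$ be a connected component of $F_t(w)$. It has at least one end, since otherwise balancing would fail at an extreme point of its convex hull. The primitive directions of its ends add up to zero, and $\sum r_i=0$ is the only linear relation between the $r_i$. Therefore $G$ has the same number $m_G\geq1$ of ends in each direction $r_i$. Put $m(t)=\sum_G m_G$.

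We claim that $m(t)$ does not depend on $t\in T_b$. If $t'$ is a point close to $t$ on the $i$-th ray, then $\Star_T(t')=\bigcup_{\sigma\ni r_i}(\sigma+\R r_i)$. Hence
\[F_{t'}(w)=\bigcup_{\sigma\ni r_i}\big((\sigma\cap\lambda^{-1}(w))+\R r_i\big).\]
This is the union of the straight lines spanned by the ends of $F_t(w)$ of direction $r_i$. Different ends of the same direction span different straight lines, so $m(t')=m(t)$. As $T_b$ is connected, $m(t)$ is a constant $m$.

By condition (2) of definition \ref{family} there are points $t_\nu\in T_{\epsilon_\nu w}$, with $\epsilon_\nu\to0$, that converge to some $t_\infty\in T_b$. Then $F_{t_\infty}(w)\neq\emptyset$, and so $m\geq1$.

Finally let $V\subseteq T_b$ be a finite set containing $t$ and all vertices, and choose disjoint charts around its points. For small $\epsilon$, all vertices of $F_v(\epsilon w)$ lie in the chart around $v\in V$. They are thus different vertices of $T_{\epsilon w}$. Let $G$ run through the components of $F_v(w)$. Applying \eqref{euler} to $T_{\epsilon w}$, to each $G$ and to $T_b$, we find
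\begin{align*}
2g-2+n&\geq\sum_{v\in V}\sum_{G}\big(2b_1(G)-2+m_G\val(v)\big)\\
&=m\,(2g-2+n)+2\sum_{v\in V}\sum_G\big(b_1(G)+m_G-1\big).
\end{align*}
Since $2g-2+n>0$, this forces $m=1$ and $b_1(G)=0$ for all $G$.
\end{proof}

\begin{proof}[Proof of proposition \ref{local}]
The fibre coordinate is given by an integer linear map $x:\R^N\to W_k$ with $x(r_i)=e_i$. Define $\alpha:W_k\to\R^N$ by $\alpha(e_i)=r_i$, and let $\rho=\id-\alpha\circ x$. By lemma \ref{nearby} and balancing, an oriented edge of $F_t(w)$ has primitive direction $\sum_{i\in I}r_i$, where $I$ is the set of ends lying ahead. So $x$ maps $F_t(w)$ isomorphically onto a line $\Gamma_w$, and $\rho$ has a constant value $a(w)\in\R^N$ on $F_t(w)$.

The graph of $a:\Sigma\to\R^N$ is the image of $\Star_T(t)$ under $(\lambda,\rho)$. The graph of $w\mapsto c^i_{jl}(\Gamma_w)$ is the image of $\bigcup_{\sigma\ni r_i}\sigma$ under $(\lambda,x_j-x_l)$. A function whose graph is a finite union of rational cones is linear with rational slopes on the projection of each cone, and hence continuous. Thus $\Gamma$ is a moving line, and $K=A_b+\Z a_1+\dots+\Z a_N$ is admissible.

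The map $(\lambda,\rho,x)$ is an isomorphism from $\Star_T(t)$ onto $T(\Gamma,K)$, formed over all of $\Sigma$, with inverse $(w,a,z)\mapsto a+\alpha(z)$. Every affine germ at $t$ is therefore the sum of an element of $K$ and a linear form in $x$. If the germ is constant on $T_b$, this linear form vanishes. Hence $K=K_t$.
\end{proof}

\begin{definition}
We call $t\in T_b$ \emph{regular} if $K_t=A_b$. A family is regular if all points of $T$ are.
\end{definition}

If $\Omega^1$ denotes affine functions modulo constants, then $K_t/A_b$ is the homology of $\Omega^1_{B,b}\to\Omega^1_{T,t}\to\Omega^1_{T_b,t}$. So regularity is the exactness axiom of \cite{CGM}.

By proposition \ref{local} the group $K_t$ is constant along each edge of $T_b$, so we can speak of regular edges. If $v$ is a vertex, then by \eqref{strip} the group of the edge leaving $v$ in the direction $e_i$ is $K_v^i$.

\begin{proposition}\label{propagation}
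Let $\pi:T\to B$ be a family and let $b\in B$.
\begin{enumerate}
\item A point of $T_b$ that lies on a local section is regular.
\item If every circuit of $T_b$ contains a regular edge, then all points of $T_b$ are regular.
\end{enumerate}
In particular, every marked family of rational curves is regular.
\end{proposition}
\begin{proof}
If $s$ is a section through $t$ and $a\in K_t$, then $a=(a\circ\pi)\circ s$ is affine. This proves (1).

For (2), let $v$ be a vertex and suppose that $K_v^j=A_b$ for all $j\neq i$. Then $K_v=A_b$, and lemma \ref{lines}(2) gives
\[c^i_{jl}=-c^j_{li}-c^l_{ij}\in A_b .\]
So $K_v^i=A_b$ as well. Consequently, a walk that enters a vertex along a non-regular edge can always leave it along another half-edge of a non-regular edge. If there were a non-regular edge, we could prolong it in both directions in this way until the walk closed up or ended in two leaves. This would give a circuit without regular edges. Hence all edges are regular, and so are the vertices because $K_v\subseteq K_v^i$.
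\end{proof}

\section{Gluing and the universal family}\label{sec_gluing}

In this section we pass from a neighbourhood of a point to the whole family over a neighbourhood of $b$. Let $C$ be a smooth curve of type $(g,n)$. We number the half-edges at each vertex $v$ and use them as the indices of $W_v:=W_{\val(v)}$.

\begin{construction}\label{gluing}
A \emph{gluing datum} $D$ for $C$ at $b\in B$ consists of
\begin{itemize}
\item a moving line $\Gamma^v$ in $W_v$ and an admissible group $K_v$ for each vertex $v$, and
\item a germ $\ell_E\in P_b$ for each bounded edge $E$, whose value at $b$ is the length of $E$.
\end{itemize}
If $E$ consists of the half-edges $h$ at $v$ and $h'$ at $v'$, we require that
\begin{equation}\label{compatible}
\ell_E\in K_v^h=K_{v'}^{h'} .
\end{equation}
Choose $\delta>0$ and then a small $U$ such that $\ell_E>4\delta$ on $U$ and such that \eqref{strip} and the finitely many relations expressing \eqref{compatible} hold over $U$. For each half-edge $h$ at $v$ of a bounded edge $E$, remove from $T(\Gamma^v,K_v)$ the points with $y_h\geq\ell_E-\delta$. Then identify the open strips $\{\delta<y_h<\ell_E-\delta\}$ and $\{\delta<y_{h'}<\ell_E-\delta\}$ over $U$ by
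\[y_h+y_{h'}=\ell_E(u).\]
This is an isomorphism by \eqref{strip} and \eqref{compatible}. Its graph is closed, because the boundary $y_h=\delta$ of one strip corresponds to removed points at the other. So the result is a Hausdorff polyhedral space $T(D)$ over $U$. Its fibre over $b$ is $C$, and the other fibres arise from $C$ by changing lengths and replacing vertices by trees. The equation $y_h=2\delta$ defines a continuous right inverse. Hence $T(D)\to U$ is a family of type $(g,n)$. Up to shrinking $U$ it does not depend on $\delta$.
\end{construction}

\begin{theorem}\label{classification}
Let $\pi:T\to B$ be a family, let $b\in B$ and $C=T_b$. Then there is a gluing datum $D$ for $C$ at $b$ such that, over a neighbourhood of $b$, the family $T$ is isomorphic to $T(D)$ by a map that is the identity on $C$. The pairs $(\Gamma^v,K_v)$ can be taken to be those given by proposition \ref{local} for any fibre coordinates that respect the numbering of the half-edges.
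\end{theorem}

We first describe a family along an edge.

\begin{lemma}\label{boxes}
Let $E$ be an edge of $T_b$ and let $K$ be its group.
\begin{enumerate}
\item Let $J\subseteq E$ be a compact segment, and let $y$ be an affine germ on $T$ at a point of $J$ that restricts to an arc length parameter on $E$. Then $y$ extends to a neighbourhood of $J$ that is mapped isomorphically by $(\pi,y)$ onto a box $U_K\times I$, where $I$ is an open interval.
\item Let $\Phi:T\to T'$ be a map over $B$ to another family that is a bijective isometry on each fibre. If $\Phi$ is a local isomorphism at one point of $E$, then it is so at all points of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By proposition \ref{local}, $T$ is locally isomorphic to $U_K\times\R$ along $E$. Two affine germs that restrict to the same arc length parameter differ by an element of $K$. So $y$ can be continued uniquely along $J$. As $J$ is compact, the continuation comes from an affine function on a neighbourhood of $J$. The map $(\pi,y)$ to $U_K\times\R$ is a local isomorphism at the points of $J$ and is injective on $J$. It is therefore an open embedding near $J$, and its image contains a box around the image of $J$.

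(2) Let $J$ join the given point $t$ to any other point of $E$. Choose boxes around $J$ and $\Phi(J)$ whose coordinates correspond under $\Phi$ near $t$. Their groups agree because $\Phi$ is an isomorphism near $t$, so we may take both boxes to be $U_K\times I$. For $u$ close to $b$, the isometry $\Phi$ is the identity on a subinterval of $\{u\}\times I$. Since $\{u\}\times I$ consists of two-valent points in both fibres, $\Phi$ is the identity on all of it.
\end{proof}

\begin{proof}[Proof of theorem \ref{classification}]
For small $\delta$ and $U$, proposition \ref{local} gives isomorphisms $\Phi_v$ from the sets
\[N_v=T(\Gamma^v,K_v)\cap\{y_h<2\delta\text{ for all }h\}\]
onto disjoint open neighbourhoods of the vertices $v$ in $T$. Let $E$ be a bounded edge with half-edges $h$ at $v$ and $h'$ at $v'$. Both $K_v^h$ and $K_{v'}^{h'}$ are equal to the group $K$ of $E$. Choose points $t,t'$ on these half-edges inside the neighbourhoods. By lemma \ref{boxes}(1), the germ of $y_h$ at $t$ extends to a coordinate $y$ on a box around the segment $[t,t']\subseteq E$. Near $t'$ the function $y+y_{h'}$ is affine and constant on $C$, so it equals $\ell_E\circ\pi$ for some $\ell_E\in K$. This defines a gluing datum $D$.

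Let $u$ be close to $b$. The fibre of $N_v$ over $u$ is a tree with $\val(v)$ outgoing half-edges, so it contributes $\val(v)-2$ to the sum \eqref{euler} for $T_u$. Together these trees account for the whole sum. Hence they contain all vertices of $T_u$. For each bounded edge $E$ of $C$, the box shows that the outgoing half-edges $h$ and $h'$ belong to a single edge of $T_u$, along which the continuations of $y_h$ and $y_{h'}$ add up to $\ell_E(u)$. Exactly $n$ outgoing half-edges remain, and these must be the $n$ leaves of $T_u$.

After shrinking $U$, the maps $\Phi_v$ therefore extend to a bijection $\Phi:T(D)\to\pi^{-1}(U)$ that is an isometry on each fibre. It is a local isomorphism near every vertex of every fibre, and hence at some point of every edge. By lemma \ref{boxes}(2), applied over each point of $U$, it is an isomorphism.
\end{proof}

\begin{definition}[Universal family]
Let $\mathcal E$ be the set of bounded edges of $C$. Let $o$ be the point of $\prod_v\M_{\val(v)}\times\R^{\mathcal E}$ whose components are the origins and the edge lengths of $C$. The normalised lines $\Gamma(p_v)$, the groups $K_v=A_o$ and the coordinates $\ell_E$ of $\R^{\mathcal E}$ form a gluing datum at $o$, by lemma \ref{lines}(4). It defines a family $\mathcal T_C\to\M_C$ over a neighbourhood $\M_C$ of $o$, which has dimension $3g-3+n$. We call a family \emph{induced} if, locally on its base, it is isomorphic to the pull-back of some $\mathcal T_C$ along a morphism to $\M_C$.
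\end{definition}

The spaces $\M_C$ are an explicit local substitute for the atlas defined by cross ratios in \cite{CGM}, and the next theorem is the counterpart of \cite[theorem E]{CGM} for our families. We work locally because curves of positive genus can have automorphisms.

\begin{theorem}\label{universal}
Let $\pi:T\to B$ be a family and assume that all points of $C=T_b$ are regular. Then there are a unique germ of a morphism $f:(B,b)\to(\M_C,o)$ and, near $b$, a unique isomorphism $T\cong B\times_{\M_C}\mathcal T_C$ over $B$ that is the identity on $C$. A family is induced if and only if it is regular.
\end{theorem}
\begin{proof}
Choose fibre coordinates $x^v$ at the vertices. All groups $K_v^h$ are equal to $A_b$, so the functions $c^h_{jl}$ of the moving lines $\Gamma^v$ are affine. By lemma \ref{lines}(3), we can normalise the lines $\Gamma^v_u$ by adding to $x^v$ the pull-back of a morphism $(B,b)\to(W_v,0)$. In the datum given by theorem \ref{classification} the $\ell_E$ are affine too. By lemma \ref{lines}(2), the classes of the lines $\Gamma^v_u$ and the numbers $\ell_E(u)$ define a morphism $f$ to $\M_C$. The datum is the pull-back of the universal one along $f$. This proves existence.

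Any isomorphism as in the statement yields fibre coordinates $x^v$ whose moving lines are normalised. Two such coordinates agree on $C$. By proposition \ref{local} they differ by a translation depending only on the base point, and so they coincide by lemma \ref{lines}(3). They determine the $\Gamma^v$ and the $\ell_E$, hence $f$. They also determine the isomorphism near the vertices, hence everywhere, since it is an isometry on the fibres.

In particular, regular families are induced. Conversely, an induced family is covered by open subsets of spaces $U\times_{\M_k}\mathcal L_k$. These are marked families of rational curves by lemma \ref{universalline}, so they are regular by proposition \ref{propagation}.
\end{proof}

\section{The fibre morphism}\label{sec_main}

We now turn to rational curves, where the local results combine to a global one. For a marked family $\pi:T\to B$ of type $(0,n)$, let $\varphi_\pi:B\to\mn$ be the map that sends $b$ to the class of the marked curve $T_b$. At this point it is only a map of sets.

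\begin{theorem}\label{maintheorem}
Let $n\geq3$ and let $\pi:T\to B$ be any morphism of polyhedral spaces whose set-theoretic fibres are smooth rational curves with $n$ leaves, together with a marking. Then $\varphi_\pi$ is a morphism, and there is a unique isomorphism of marked families
\[T\ \cong\ B\times_{\mn}\mnp ,\]
where the fibre product is formed with $\varphi_\pi$ and $\ft$. Hence, for every polyhedral space $B$, the assignment $\pi\mapsto\varphi_\pi$ is a bijection
\[
\left\{\substack{\textnormal{Marked families }T\to B\textnormal{ of type }(0,n)\\ \textnormal{modulo isomorphism}}\right\}
\ \stackrel{1:1}{\longleftrightarrow}\
\left\{\substack{\textnormal{Morphisms}\\ B\to\mn}\right\}.
\]
\end{theorem}

The proof uses one more lemma.

\begin{lemma}\label{fibrewise}
Let $\psi:T\to T'$ be a morphism of families over $B$ that is an isomorphism on each fibre. If $T$ is regular, then $\psi$ is an isomorphism.
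\end{lemma}
\begin{proof}
As $\psi$ is bijective, we may work near a point $t\in T_b$. We have $A_b\subseteq K_{\psi(t)}\subseteq K_t=A_b$. If $x'$ is a fibre coordinate at $\psi(t)$, then $x'\circ\psi$ is one at $t$. In these coordinates, $\psi$ is an inclusion of germs $T(\Gamma,A_b)\subseteq T(\Gamma',A_b)$. For $k=2$ this is an equality. For $k\geq3$ and $u$ close to $b$, the $i$-th leaves of $\Gamma_u$ and $\Gamma'_u$ have a point in common by \eqref{strip}. So the two lines have the same numbers $c^i_{jl}$ and are equal.
\end{proof}

\begin{proof}[Proof of theorem \ref{maintheorem}]
By remark \ref{conditiontwo} and proposition \ref{propagation}, $\pi$ is a regular family. Fix $b\in B$. By theorem \ref{classification} we can write $\pi^{-1}(U)=T(D)$ for a neighbourhood $U$ of $b$, where all groups of the datum $D$ are $A_b$. The sections $s_i$ are continuous, so for small $U$ the labels of the leaves of $T_u$ are those inherited from $T_b$.

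For a half-edge $h$ at a vertex $v$ of the tree $T_b$, let $I_h$ be the set of leaves reached through $h$. Define $\iota_v:W_v\to W_n$ by $\iota_v(e_h)=e_{I_h}$, and let $x^v$ be the projection to $W_v$ of the piece of $T(D)$ belonging to $v$. On the strip of a bounded edge $E$, the morphisms $\iota_vx^v$ and $\iota_{v'}x^{v'}$ have the same derivative $e_{I_h}=-e_{I_{h'}}$ with respect to $y_h$. Their difference is thus of the form $z_E\circ\pi$. Restricting to the section $y_h=2\delta$ shows that $z_E:U\to W_n$ is a morphism. As $T_b$ is a tree, we can choose morphisms $z_v:U\to W_n$, one vertex after another, such that the maps $\iota_vx^v+z_v\circ\pi$ agree on all strips. They glue to a morphism
\[X:\pi^{-1}(U)\to W_n .\]

On the $i$-th leaf of each fibre, $X$ has derivative $e_i$. So it maps $T_u$ isomorphically onto a line, and
\[c^i_{jl}(X(T_u))=(X_j-X_l)(s_i(u))\]
is an affine function of $u$. By lemma \ref{lines}(2) all double ratios of $T_u$ are affine in $u$, which means that $\varphi_\pi$ is a morphism on $U$. By lemma \ref{lines}(3) we may add to $X$ a morphism from $U$ so that all these lines are normalised. Then $(\pi,X)$ is a morphism $\pi^{-1}(U)\to U\times_{\mn}\mathcal L_n$ that is an isomorphism of marked curves on each fibre. By lemmas \ref{fibrewise} and \ref{universalline} it is an isomorphism onto $U\times_{\mn}\mnp$.

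A marked rational curve has no non-trivial automorphisms. So these isomorphisms are unique and glue over $B$. Finally, lemma \ref{universalline} shows that the pull-back of $\ft$ along any morphism $f:B\to\mn$ is a marked family with fibre morphism $f$. This gives the bijection.
\end{proof}

Fibres and markings are preserved by base change, so we can restate the result as follows.

\begin{corollary}\label{fine}
On the category of all polyhedral spaces, $\mn$ represents the functor of isomorphism classes of marked families of type $(0,n)$, and $\ft$ is the universal family. Two such families over the same base whose fibres are isomorphic as marked curves are uniquely isomorphic.
\end{corollary}

\section{Twisted and balanced families}\label{sec_twist}

It is natural to ask whether every marked family of every genus is induced. The proof of proposition \ref{propagation} breaks down along circuits that carry no section. We now show that each such circuit gives rise to counterexamples.

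\begin{construction}[Twist along a circuit]\label{twist}
Let $\gamma$ be a circuit of a smooth curve $C$, and let $a\in P_b$ with $a(b)=0$. Assume that $a\geq0$ or that $C$ is trivalent. If $\gamma$ passes through a vertex $v$ along the half-edges $h_1,h_2$, let $\Gamma^v_u$ be the line whose leaves $h_1,h_2$ start at $a(u)(e_{h_1}+e_{h_2})$ and whose other leaves $i$ lie on the axes $\R e_i$. For trivalent $v$ this is a translate of $L_3$. Otherwise the other leaves start at $0$, and there is one bounded edge of length $a(u)$ whenever $a(u)>0$. For $j\neq h_1,h_2$ we have
\[c^{h_1}_{h_2j}=c^{h_2}_{h_1j}=a ,\]
and up to antisymmetry in the lower indices all other functions $c$ vanish. At the vertices off $\gamma$ we take the constant line. Put $K_v=A_b$ for all $v$. Then $K_v^h=A_b+\Z a$ if $h$ belongs to $\gamma$, and $K_v^h=A_b$ otherwise.

We thus obtain a gluing datum by taking $\ell_E$ constant off $\gamma$, and constant plus any integer multiple of $a$ on $\gamma$. The resulting family has a section through every edge off $\gamma$. If $a\notin A_b$, it is not regular along the edges of $\gamma$, and so it is not induced.
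\end{construction}

\begin{theorem}\label{sections}
Let $\mathcal S$ be a set of edges of a smooth curve $C$, and let $b$ be a non-isolated point of a polyhedral space $B$. The following are equivalent:
\begin{enumerate}
\item Every circuit of $C$ contains an edge of $\mathcal S$.
\item Every family over a neighbourhood of $b$ that has the fibre $C$ over $b$ and a local section through each edge in $\mathcal S$ is induced near $b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{propagation} and theorem \ref{universal} show that (1) implies (2). For the converse, choose a non-zero lattice vector $w\in\Star_B(b)$ and an integer $q>\|w\|_\infty$. The function $a(u)=\|u\|_\infty/q$ is non-negative and lies in $P_b$. It is not affine since $0<a(w)<1$. If a circuit avoids $\mathcal S$, the twist by $a$ along it contradicts (2).
\end{proof}

\begin{remark}
For $n\geq1$, join the far ends of all leaves at one new vertex. The minimal sets $\mathcal S$ as in (1) are the complements of the spanning trees of this graph, so they have $g+n-1$ elements. In genus zero, sections through $n-1$ leaves suffice and sections through $n-2$ leaves do not. In positive genus a marking never suffices.
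\end{remark}

Instead of asking for more sections, one can ask for balancing, as is done in \cite{FH}. Let $B$ be a tropical variety of dimension $d$ and let $\pi:T\to B$ be a family. By proposition \ref{local}, $T$ has pure dimension $d+1$. We use local polyhedral structures for which $\pi$ maps cells onto cells. Then maximal cells map onto maximal cells.

\begin{definition}[Balanced family]
The family is \emph{balanced} if $\pi$ maps $\Lambda_\sigma$ onto $\Lambda_{\pi(\sigma)}$ for each maximal cell $\sigma$, and the weights $\omega_T(\sigma):=\omega_B(\pi(\sigma))$ make $T$ a tropical variety.
\end{definition}

Recall that a rational function $a$ on $B$ is a continuous piecewise affine function with integer slopes. Its divisor $a\cdot B$ has the weight
\begin{equation}\label{divisor}
\sum_{\sigma>\tau}\omega_B(\sigma)\,a_\sigma(v_{\sigma/\tau})-a_\tau\Big(\sum_{\sigma>\tau}\omega_B(\sigma)\,v_{\sigma/\tau}\Big)
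\end{equation}
on a cell $\tau$ of codimension one \cite[section 3]{AR}. Here $a_\sigma$ and $a_\tau$ are linear parts, and the $v_{\sigma/\tau}$ represent the primitive normal vectors. Let $P_b^0$ be the group of germs at $b$ of rational functions with $a\cdot B=0$, so that $A_b\subseteq P^0_b\subseteq P_b$.

We call $B$ \emph{div-faithful} if $P_b^0=A_b$ for all $b$. This notion is due to Amini and Piquerez \cite{AP}. We use it with integer linear forms and without fixing a fan structure. Smooth tropical varieties are div-faithful. This is the case of target $\R$ of \cite[proposition 5.4]{FH}, which says that a piecewise integer affine map on a smooth variety is a morphism if it respects the balancing equations. The next proposition develops the use of balancing in \cite[section 5]{FH}.

\begin{proposition}\label{balanced}
A family over a tropical variety is balanced if and only if $K_t\subseteq P^0_{\pi(t)}$ for all points $t$ that are two-valent in their fibre.
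\end{proposition}
\begin{proof}
Near a two-valent point $t$, the space $T$ is the product of $\R$ with the graph of generators $a_1,\dots,a_q$ of $K_t$. The lattice condition says that the $a_\nu$ have integer slopes. If so, the graph has the normal vectors $(v_{\sigma/\tau},a_{1,\sigma}(v_{\sigma/\tau}),\dots,a_{q,\sigma}(v_{\sigma/\tau}))$. Their weighted sum is parallel to the cell over $\tau$ if and only if \eqref{divisor} vanishes for every $a_\nu$. So the family is balanced near $t$ if and only if $K_t\subseteq P^0_{\pi(t)}$.

Assume that this holds at all two-valent points. If $\pi$ is not injective on a cell, then the interior points of that cell are two-valent. It thus remains to check balancing at a cell $\tau$ of dimension $d$ on which $\pi$ is injective and which has an interior point $t$ of valence $k\geq3$. Here $\Star_B(\pi(t))=\R^d$, and $\Star_T(t)$ is invariant under translation by $V_\tau$, which maps isomorphically onto $\R^d$. So in the proof of proposition \ref{local} the map $a$ is linear, and $\Gamma_w=L_k+z(w)$ for a linear map $z$. The components of $a$ and the functions $z_j-z_l=c^i_{jl}$ belong to the groups of the edges at $t$, so they have integer slopes. Hence $T$ is isomorphic to $\R^d\times L_k$ near $t$, with constant weight, and this is balanced.
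\end{proof}

\begin{theorem}\label{faithful}
Let $B$ be a tropical variety and fix $(g,n)$ with $2g-2+n>0$. The following are equivalent:
\begin{enumerate}
\item $B$ is div-faithful.
\item Every balanced family of type $(g,n)$ over an open subset of $B$ is induced.
\end{enumerate}
If $g\geq1$, they are also equivalent to:
\begin{enumerate}
\item[(3)] Every marked balanced family of type $(g,n)$ over an open subset of $B$ has the same fibres, up to isomorphism, as an induced family.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, all edges of a balanced family are regular by proposition \ref{balanced}. So the family is induced by proposition \ref{propagation} and theorem \ref{universal}. Clearly (2) implies (3).

If (1) fails, choose $a\in P_b^0\setminus A_b$ with $a(b)=0$, a trivalent curve $C$ of type $(g,n)$ and a circuit $\gamma$ of $C$. Let $T$ be a twist by $a$ along $\gamma$. Each edge of each fibre $T_u$ meets one of the strips, so its group is $A_u$ or $A_u+\Z a$. By proposition \ref{balanced} the family is balanced. It is not induced, so (2) fails.

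If $g\geq1$, we take $\gamma$ to be a circle. Then $T$ has a marking. A bounded edge $E$ has the length $\ell_E(u)-y_h(p)-y_{h'}(p')$ in $T_u$, where $p,p'$ are the vertices of the two lines at its ends. By lemma \ref{lines}(1), this is a constant plus an integer multiple of $a(u)$. Adjusting $\ell_E$ for one edge of $\gamma$, we can arrange that the total length of the bounded edges of $T_u$ is a constant plus $a(u)$. For an induced family with trivalent fibre over $b$, the same formula shows that the total length is affine near $b$. So (3) fails.
\end{proof}

\begin{example}
Let $B$ be the union of the two coordinate axes in $\R^2$. Near the origin, $a(u)=1+|u_1|-|u_2|$ is positive and has zero divisor, but it is not affine. Let $T_u$ be the plane curve on which $\max\{x,y,-x-y,a(u)\}$ is attained at least twice. It is smooth of type $(1,3)$. Its leaves lie on three fixed rays, so constant sections give a marking. The family is balanced by proposition \ref{balanced}. Yet the cycle of $T_u$ has length $9a(u)$, which is not an affine function on $B$.
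\end{example}

We end by returning to the setting of \cite{FH}. There, tropical varieties lie in vector spaces, a morphism is locally surjective if it is surjective on stars, and the fibres $\pi^*(b)$ are taken in the sense of intersection theory.

\begin{corollary}\label{smoothbase}
Let $\pi:T\to B$ be a locally surjective morphism of tropical varieties, where $B$ is smooth. Assume that every cycle $\pi^*(b)$ is a smooth curve of type $(g,n)$ with weights $1$. Then all weights of $T$ are $1$, and $\pi$ is an induced family which has a marking locally on $B$. Moreover, $\Lambda_\tau\to\Lambda_{\pi(\tau)}$ is surjective for every cell $\tau$ on which $\pi$ is not injective, and for every cell that consists of vertices of fibres.
\end{corollary}
\begin{proof}
By \cite[lemmas 3.2 and 3.3]{FH}, the map $\pi$ is open and the support of $\pi^*(b)$ is $T_b$. So $\pi$ is a family in the sense of definition \ref{family}. Let $\sigma$ be a maximal cell and let $b$ be an interior point of $\pi(\sigma)$. In lattice coordinates $z_1,\dots,z_d$ centred at $b$, this point is cut out by the functions $\max\{z_i,0\}$. Intersecting with their pull-backs one at a time shows that $\sigma\cap T_b$ has the weight $\omega_T(\sigma)\cdot[\Lambda_{\pi(\sigma)}:\pi(\Lambda_\sigma)]$ in $\pi^*(b)$. Both factors must be $1$. So the family is balanced, and it is induced by theorem \ref{faithful}. The strips \eqref{strip} provide local markings.

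Now let $t$ be an interior point of $\tau$, and identify $T$ near $t$ with $T(\Gamma,A_{\pi(t)})$. The star at $t$ is invariant under $V_\tau$, so $\Gamma_w=L_k+z$ for all $(w,z)\in V_\tau$. If $\pi$ is not injective on $\tau$, this forces $k=2$ and $V_\tau=V_{\pi(\tau)}\times\R$, and the claim is clear. If $k\geq3$, then $z_j-z_l=c^i_{jl}(w)$ is an integer whenever $w$ is a lattice vector. So every $w\in\Lambda_{\pi(\tau)}$ lifts to $\Lambda_\tau$.
\end{proof}

\begin{remark}
The cells not covered by the corollary merely subdivide edges of the fibres. For them the lattice condition can fail even in the trivial family $L_3\times\R\to\R$, as one sees by subdividing along the ray through $(e_1,2)$. Apart from such artificial cells, the lattice axiom of \cite[definition 4.1]{FH} thus follows from the other axioms, which answers the question in \cite[remark 4.3]{FH}. Since all weights are $1$, corollary \ref{fine} also shows that equivalent families in the sense of \cite{FH} are always isomorphic as tropical varieties. So the smoothness assumption in \cite[theorem 6.2]{FH} is not needed.
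\end{remark}

\end{document}
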